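\documentclass[onecolumn,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Gp}{\mathfrak G_+}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\title{Constraints and Linearization for Hierarchies of AKNS and Landau--Lifshitz Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} The AKNS hierarchy is known to become linear under the constraints $\hat L^kq=0$. We extend this result to every hierarchy of AKNS or Landau--Lifshitz type defined by a simple Lie algebra, a Hermitian grading and a decomposition of the loop algebra. The constraint is that a certain Hankel operator has finite rank. It is preserved by all flows, and all of its solutions come from linear systems. For the Fordy--Kulish hierarchies these systems consist of copies of $u_{t_m}=\partial_x^mu$. For the elliptic Landau--Lifshitz hierarchies of any rank they consist of heat equations with Lam\'e potentials and their higher flows. We also determine exactly when the constraint has solutions, and prove that they are then dense among all solutions.

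\section{Introduction}

Most explicit solutions of integrable equations, such as solitons and finite-gap solutions, lie on finite-dimensional invariant manifolds. Invariant manifolds that keep arbitrary functions are much rarer. They are of interest because on them an S-integrable system, which needs the inverse scattering transform, may become C-integrable, that is, solvable by a change of variables. Li and Li \cite[Theorem 4.5]{LL} proved that this happens for the AKNS hierarchy. Under the constraint $\hat L^kq=0$, where $i\hat L=-\partial+q\partial^{-1}r$, the potentials are rational in the derivatives of one function $u$, and the $m$-th equation becomes $u_t=(-i)^{m-1}\partial_x^mu$.

These constraints say that the Toda chain generated by $(q,r)$ terminates. Constraints obtained from the Toda shift are studied in \cite{AH}, and the related Wronskian formulas extend to the constrained KP hierarchies \cite{Ar,OS}. For the Landau--Lifshitz equation, Belov, Leznov and Zakrzewski \cite{BLZ1,BLZ2} used an elliptic analogue of the Toda chain to obtain solutions as ratios of determinants. Each of these constructions rests on a discrete symmetry or a determinant identity for a particular Lax operator.

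In this paper we show that no such special structure is needed. We consider the AKNS type hierarchies of all irreducible Hermitian symmetric spaces, including those of $E_6$ and $E_7$. We also consider the Landau--Lifshitz type hierarchies of these spaces for {\sl every} subalgebra complementary to $\g[[z]]$ in $\g((z))$. For all of them we define one series of differential constraints and prove the following.
\begin{itemize}
\item Under the constraints all equations of the hierarchy are linearized simultaneously. The linear system has half as many unknown functions as the hierarchy.
\item The constraints have solutions if and only if a certain node of the Dynkin diagram is fixed by a Galois action. In that case every solution agrees to any prescribed order with a linearizable one.
\end{itemize}
The substitution of \cite{LL} is the case $\g=\mathfrak{sl}_2$ with the standard decomposition. For the Landau--Lifshitz equation itself our result overlaps with \cite{BLZ1,BLZ2}, and we claim no priority there. To our knowledge the general theorem, the existence criterion and the elliptic cases of higher rank are new.

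The idea that a triangular factorization problem leads to linear equations is that of the Atiyah--Ward ansatz \cite{AW}. We combine it with the Grassmannian construction of Baker--Akhiezer functions \cite{SW} and with Ostapenko's theorem on complementary subalgebras \cite{GS,Ab}.

Section 2 defines the hierarchies and the constraint, and proves the existence and density statements. Section 3 constructs the linear equations. Section 4 begins with the two simplest cases, then proves the main theorem and applies it.

\section{Constraint for hierarchies defined by a loop algebra decomposition}

\subsection{The Lax pairs}

Let $\g$ be a simple complex Lie algebra with Killing form $\langle\,,\rangle$ and adjoint group $G\subset GL(\g)$. Fix $E\ne0$ in $\g$ such that $\ad E$ is diagonalizable with eigenvalues $-1,0,1$. Denote the eigenspaces by $\n_-,\mathfrak l,\n$, and put $d=\dim\n$. The subalgebra $\n$ is abelian and is its own centralizer. The element $E$ is conjugate to a fundamental coweight, so it determines a node of the Dynkin diagram.

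We consider decompositions into subalgebras $\g((z))=W\oplus\Gp$ of two types.
\begin{itemize}
\item {\sl AKNS type:} $\Gp=z\g[[z]]$ and $W=\g[z^{-1}]$.
\item {\sl Landau--Lifshitz (LL) type:} $\Gp=\g[[z]]$ and $W$ is any complementary subalgebra.
\end{itemize}
Write $X=X_W+X_+$, and let $G_+\subset G(\C[[z]])$ be the group of $\Gp$. The hierarchy is
\begin{equation}
R_{t_m}=[Q_m,R],\qquad Q_m=(z^{-m}R)_W,\qquad R=\sum_{j\ge0}R_jz^j\in G_+E. \label{hier}
\end{equation}
Put $x=t_1$. The equation with $m=1$ expresses all $R_j$ as differential polynomials in one field with $2d$ components. This field is $R_1$ for the AKNS type and $S=R_0$ for the LL type. The other equations are evolution equations for it, with Lax pairs $(Q_1,Q_m)$.

{\bf Examples.} (a) The AKNS type gives the Fordy--Kulish hierarchies \cite{FK}, and the AKNS hierarchy when $\g=\mathfrak{sl}_2$.

(b) Let $\g=\C^3$ with the vector product and standard basis $X_a$. Let $J=\diag(e_1,e_2,e_3)$ have distinct entries with sum zero, and put $y_a=z^{-1}\sqrt{1-e_az^2}$. Take
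$$W=\bigoplus_a\big(\C[z^{-2}]\,y_a+\C[z^{-2}]\,y_by_c\big)X_a,\qquad \{a,b,c\}=\{1,2,3\}.$$
The second flow is the Landau--Lifshitz equation $S_{t_2}=S\times(S_{xx}-JS)$, with $S\cdot S=-1$.

(c) Let $\g=\mathfrak{sl}_N$, and let $T_1,T_2\in GL_N$ satisfy $T_1T_2=\zeta T_2T_1$, where $\zeta$ is a primitive $N$-th root of unity. Let $W$ consist of the meromorphic functions $X(s)$ with $X(s+\omega_j)=T_jX(s)T_j^{-1}$ and with poles only on $\mathbb Z\omega_1+\mathbb Z\omega_2$, expanded in $z=\wp(s)^{-1/2}$. This is Belavin's algebra \cite{Be}. It gives elliptic LL hierarchies for all Grassmannians; see also \cite{AZ}.

(d) Let $\g=\mathfrak{so}_N$, $N\ge5$, with standard basis $X_{ab}$, and let $J_1,\dots,J_N$ be distinct. Let $W$ be spanned by $z^{-j}\sqrt{(1+J_az)(1+J_bz)}\,X_{ab}$, $j\ge1$ \cite{GS}.

\medskip
Solutions will be formal power series in $t=(t_1,\dots,t_{m_0})$, where $m_0\geq 2$ is arbitrary. Put $\OO=\C[[t]]$, let $F$ be its fraction field, and put $\theta=\sum t_mz^{-m}$. We recall the standard factorization method \cite{STS}. The flows commute. For $\gamma\in G_+$ the unique solution with $R(0)=\gamma E$ is $R=gE$, where
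\begin{equation}
g_{t_m}=-\ad\big((z^{-m}R)_+\big)\,g,\qquad g(0)=\gamma. \label{dress}
\end{equation}
The operator $\Phi=g\,e^{\theta\ad E}\gamma^{-1}$ satisfies $\Phi_{t_m}=(\ad Q_m)\Phi$ and $\Phi(0)=1$. Hence
\begin{equation}
\Phi\,W[[t]]=W[[t]],\qquad R=\Phi R(0). \label{Phi}
\end{equation}

Let $\vv$ be one of $\g,\n,\n_-$. A subspace $\Lambda\subset\vv((z))$ is {\sl bounded open} if $z^k\vv[[z]]\subset\Lambda\subset z^{-k}\vv[[z]]$ for some $k$. A {\sl lattice} is a subspace with a bounded open complement. Put
$$A=\{a\in\C((z)):aW\subset W\}.$$
Ostapenko's theorem \cite{GS,Ab} states that $A\cap\C[[z]]=\C$ and that $A$ has elements of every sufficiently large pole order. For the AKNS type this is obvious. So the fraction field $K$ of $A$ is a function field in one variable, and it is dense in $\C((z))$.

If a lattice in $\vv((z))$ is an $A$-module, then it is finitely generated of rank $\dim\vv$. Indeed, its elements of large pole order can be reduced by means of $A$. Moreover, the dimension of its part of pole order at most $k$ grows like $k\dim\vv$, while that of $A$ grows like $k$. In particular $\g_K=KW$ is a $K$-form of $\g((z))$:
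$$\g_K\otimes_K\C((z))=\g((z)).$$

\subsection{The rank constraint}

For $R=\gamma E$ put $\n(R)=\{X:[R,X]=X\}=\gamma\,\n((z))$. The operator $\Pi=\frac12\ad R\,(\ad R+1)$ projects onto $\n(R)$. Define the {\sl Hankel operator}
$$H(R)X=(1-\Pi)(\Pi X)_+ .$$
Its matrix entries are polynomials in the $R_j$, hence differential polynomials in the field. Our constraint is
\begin{equation}
\rk H(R)=n<\infty. \label{cons}
\end{equation}
Thus the minors of order $n+1$ vanish, and some minor of order $n$ does not. An element $X\in\n(R)$ is killed by $H(R)$ exactly when $X_+\in\n(R)$. Therefore
\begin{equation}
\rk H(R)=\dim\ \n(R)\big/\big(\n(R)\cap W+\n(R)\cap\Gp\big). \label{rank}
\end{equation}
We call this number the rank of $R$.

\medskip
{\bf Theorem 2.1} An element $R\in G_+E$ has finite rank if and only if $\n(R)$ has a basis over $\C((z))$ consisting of elements of $W$. If the rank is $n$, these elements can be chosen with poles of order at most $n+1$. In that case there is $R_*\in G_+E\cap\g_K$ with $\n(R_*)=\n(R)$.

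{\bf Proof:} Put $N_j=\n(R)\cap z^{-j}\g[[z]]$ and $W'=\n(R)\cap W$. Suppose the rank is $n$. The increasing spaces $W'+N_j$, $j\ge0$, have codimension at most $n$ in $\n(R)$. So $N_j\subset W'+N_{j-1}$ for some $j$ with $1\le j\le n+1$. Hence $W'\cap N_j$ contains elements $X_1,\dots,X_d$ with independent leading coefficients, and they form a basis.

Conversely, let $X_1,\dots,X_d\in W$ be a basis. For large $k$ the denominator in (\ref{rank}) contains $\sum_a(A+z^k\C[[z]])X_a$, which has finite codimension.

Finally, since $\n$ is its own centralizer, the equations $[Y,X_a]=X_a$ have the solution set $R+\n(R)$. They are linear equations over $K$, so their solutions in $\g_K$ are dense in this set. Write $R=\gamma E$ and choose such a solution $R_*=\gamma(E+\eta)$ with $\eta\in z\n[[z]]$. Then $R_*=\gamma e^{-\ad\eta}E\in G_+E$ and $\n(R_*)=\n(R)$. \hfill$\square$

\medskip
A solution $R_*$ of (\ref{hier}) with $R_*(0)\in\g_K$ will be called a {\sl background}. Its initial value has finite rank, because $\n(R_*(0))$ is defined over $K$. Choose $a\ne0$ in $A$ with $aR_*(0)\in W$. By (\ref{Phi}), $aR_*(t)$ stays in the finite-dimensional space of elements of $W$ whose pole order is at most that of $a$. So a background is a finite-gap solution, governed by ODEs.

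The Galois group of $\bar K/K$ acts on the Dynkin diagram of the form $\g_K$. This action decides whether the constraint has solutions.

\medskip
{\bf Theorem 2.2} Elements of finite rank exist if and only if the node of $E$ is fixed by the Galois action. In that case their ranks are unbounded, and for every $R\in G_+E$ and $k\ge1$ there is $R'\in G_+E$ of finite rank with $R'\equiv R \bmod z^k$.

{\bf Proof:} By Theorem 2.1, $R$ has finite rank exactly when the parabolic subalgebra with nilradical $\n(R)$ is defined over $K$. The type of such a subalgebra is Galois stable. This proves necessity.

Suppose the node is fixed. By Tsen's theorem $K$ has cohomological dimension at most one. Over a perfect field with this property every semisimple group is quasi-split \cite{St}. So $\g_K$ has a parabolic subalgebra of the type of $E$, and an opposite one. Let $\n',\n'_-\subset\g_K$ be their nilradicals.

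Let $R=\gamma E$. The variety of subalgebras conjugate to $\n$ has, over $\C((z))$, the two affine charts
$$X\mapsto e^{\ad X}\n'\quad\big(X\in\n'_-\otimes_K\C((z))\big),\qquad
\Gamma\mapsto\gamma e^{\ad\Gamma}\n((z))\quad\big(\Gamma\in\n_-((z))\big).$$
In the first chart the subalgebra is defined over $K$ exactly when $X\in\n'_-$. The set $z^k\n_-[[z]]$ is Zariski dense and $z$-adically open in the second chart. So it meets the first chart in a nonempty $z$-adically open set. Since $K$ is dense, this set contains a point $X\in\n'_-$. The corresponding $R'=\gamma e^{\ad\Gamma}E$ is as required.

Since $K\ne\C((z))$, the same open set contains a point $X\notin\n'_-$, which gives an element of infinite rank. If all finite ranks were at most $n$, then by density the minors of order $n+1$ would vanish on all of $G_+E$. This is a contradiction. \hfill$\square$

\medskip
Each Taylor coefficient of the field depends on finitely many coefficients of $R(0)$. So, when the node is fixed, every solution agrees to any prescribed order with one of finite rank.

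The Galois action is trivial in Examples (a), (b) and (c), where $\g_K$ is an inner form. In Example (d), $\g_K$ is the orthogonal algebra of the form $\diag(z^{-1}+J_a)$ over $\C(z)$, and the vector node is fixed. For even $N$ the discriminant is not a square, so the two half-spin nodes are interchanged. Thus both alternatives of Theorem 2.2 occur.

\section{The linear equations of a background}

Put $\vv_\OO=\vv\otimes\OO((z))$. This is the set of series in $\vv((z))[[t]]$ whose coefficients have uniformly bounded pole order. For a lattice $V\subset\vv((z))$ define
$$V_t=\big(e^{\theta\ad E}\,V[[t]]\big)\cap\vv_\OO .$$
The operator $e^{\theta\ad E}$ is multiplication by $e^{\theta}$ on $\n$ and by $e^{-\theta}$ on $\n_-$.

\medskip
{\bf Lemma 3.1} If $\Lambda$ is a bounded open complement of $V$, then
\begin{equation}
\vv((z))[[t]]=e^{\theta\ad E}V[[t]]\oplus\Lambda[[t]],\qquad \vv_\OO=V_t\oplus\Lambda[[t]]. \label{split}
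\end{equation}
If $g$ solves (\ref{dress}), then $g^{-1}(W\otimes\OO)=(\gamma^{-1}W)_t$.

{\bf Proof:} The map $(a,b)\mapsto e^{\theta\ad E}a+b$ on $V[[t]]\oplus\Lambda[[t]]$ is the identity modulo $t$, so it is invertible. This gives the first equality. The second follows because $\Lambda[[t]]\subset\vv_\OO$. By (\ref{Phi}), $g^{-1}W[[t]]=e^{\theta\ad E}\gamma^{-1}W[[t]]$. Intersecting with $\g_\OO$ gives the last statement. \hfill$\square$

\medskip
Now fix a background with $R_*(0)=\gamma_*E$ of rank $n$, and put
$$V=\gamma_*^{-1}W,\qquad \m=V\cap\n((z)).$$
By (\ref{rank}), $\m$ has a complement $\Lambda$ in $\n((z))$ that contains $\n((z))\cap\Gp$ with codimension $n$. We fix one. It is bounded open.

Pair $\n_-((z))$ with $\n((z))$ by $(\phi,\xi)=\operatorname{res}\langle\phi,\xi\rangle dz$. The annihilator $\m^\perp$ is a lattice with complement $\Lambda^\perp$. Put $\M=(\m^\perp)_t$. This $\OO$-module is preserved by the commuting operators
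$$D_m=e^{-\theta}\partial_{t_m}e^{\theta}=\partial_{t_m}+z^{-m}.$$

{\bf Lemma 3.2} There are $\psi_1,\dots,\psi_d\in F\M$ such that the elements $D_1^j\psi_a$, $j\ge0$, form a basis of $F\M$ over $F$.

{\bf Proof:} Let $C_k\subset\n_-\otimes F$ be the space of coefficients of $z^{-k}$ of the elements of $F\M$ with pole order at most $k$. By (\ref{split}), $C_k=0$ for $k\ll0$ and $C_k=\n_-\otimes F$ for $k\gg0$. The operator $D_1$ raises the pole order by one and keeps the leading coefficient, so $C_k\subset C_{k+1}$.

Choose a basis $c_1,\dots,c_d$ adapted to this flag. If $c_a$ first appears in $C_{k_a}$, choose $\psi_a=c_az^{-k_a}+\cdots$ in $F\M$. For each $k$, the leading coefficients of those $D_1^j\psi_a$ that have pole order $k$ form a basis of $C_k$. Independence follows, and spanning follows by induction on the pole order. \hfill$\square$

\medskip
So $D_m\psi=B_m(D_1)\psi$ for unique $d\times d$ matrix differential operators $B_m$ with coefficients in $F$. The {\sl linear system of the background} is
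\begin{equation}
u_{t_m}=B_m(\partial_x)\,u,\qquad u=(u_1,\dots,u_d)^T. \label{lin}
\end{equation}
A solution $u\in F^d$ defines an $F$-linear functional $\ell_u$ on $F\M$ by $\ell_u(D_1^j\psi_a)=\partial_x^ju_a$. By (\ref{lin}) it satisfies $\ell_uD_m=\partial_{t_m}\ell_u$. We call $u$ {\sl regular} if $\ell_u(\M)\subset\OO$. When the $D_1^j\psi_a$ form a basis of $\M$ over $\OO$, this just means that $u$ is a power series. The general definition allows $t=0$ to be a singular point of the coefficients.

\medskip
{\bf Lemma 3.3} The formula
\begin{equation}
u_a=(\psi_a,e^{\theta}\xi) \label{uxi}
\end{equation}
is a bijection from $\Lambda$ onto the regular solutions of (\ref{lin}). Let $\xi_t\in\Lambda[[t]]$ be the component of $e^\theta\xi$ along $e^\theta\m[[t]]$. Then every coefficient of $\xi_t$, as a series in $z$, is a linear differential expression in $u$ whose coefficients lie in $F$ and do not depend on $u$.

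{\bf Proof:} We have $\partial_{t_m}(\phi,e^\theta\xi)=(D_m\phi,e^\theta\xi)$. So (\ref{uxi}) solves (\ref{lin}), and $\ell_u(\phi)=(\phi,e^\theta\xi)$. In particular $u$ is regular.

Conversely, let $u$ be regular. By (\ref{split}), $\M\cong\OO\otimes(\n_-((z))/\Lambda^\perp)$, and the dual space of $\n_-((z))/\Lambda^\perp$ is $\Lambda$. So there is a unique $\xi\in\Lambda$ such that $\ell_u(\phi)-(\phi,e^\theta\xi)$ vanishes at $t=0$ for all $\phi\in\M$. A derivative of this difference is an expression of the same form, with $D_m\phi$ in place of $\phi$. Hence the difference is zero.

Finally, a coefficient of $\xi_t$ equals $(\phi,\xi_t)$ for a monomial $\phi\in\n_-((z))$. Let $\phi'$ be the component of $\phi$ in $\M$ along $\Lambda^\perp[[t]]$. Then $(\phi,\xi_t)=(\phi',\xi_t)=(\phi',e^\theta\xi)=\ell_u(\phi')$. \hfill$\square$

\medskip
In all four examples the linear system splits into scalar equations.

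\medskip
{\bf Theorem 3.4} (i) Suppose $z^{-1}\in A$, as in Examples (a) and (d). Then $\psi$ can be chosen so that (\ref{lin}) is $u_{t_m}=\partial_x^mu$ and the regular solutions are the power series solutions.

(ii) Suppose $A\supset\C[\wp,\wp']$ with $\wp=z^{-2}$ on a smooth elliptic curve, as in Examples (b) and (c). Then $\psi$ can be chosen so that (\ref{lin}) is
\begin{equation}
(u_a)_{t_m}=(\mathcal L_a^{m/2})_+u_a,\qquad \mathcal L_a=\partial_x^2-2\wp(x+c_a),\qquad a=1,\dots,d. \label{lame}
\end{equation}
Here $(\ )_+$ is the differential part, and $c_a$ is independent of $x$ and of the even times.

{\bf Proof:} The lattice $\m^\perp$ is a finitely generated torsion-free module of rank $d$ over the Dedekind domain $\C[z^{-1}]$ or $\C[\wp,\wp']$. Hence $\m^\perp=\bigoplus I_af_a$, where the $I_a$ are nonzero ideals and the $f_a$ form a basis of $\n_-((z))$. Since $e^{-\theta}$ is a scalar, $\M$ splits accordingly.

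In case (i) we may take $I_a=\C[z^{-1}]$. Then $\M=\bigoplus\OO[z^{-1}]f_a$, and $\psi_a=f_a$ satisfies $D_m\psi_a=D_1^m\psi_a$.

In case (ii) apply the proof of Lemma 3.2 to each summand. It gives $\psi_a=z^{-k_a}\chi_af_a$ with $\chi_a=1+O(z)$. So $e^\theta\chi_a$ is a KP wave function, and the corresponding entries of the $B_m$ are its KP operators.

Multiplication by $z^{-2}$ and by $-\wp'/2=z^{-3}+O(z)$ preserves the summand and commutes with $D_1$. On $\psi_a$ these two multiplications are therefore given by commuting differential operators $\mathcal L_a=\partial_x^2-2p$ and $\mathcal P_a=(\mathcal L_a^{3/2})_+$, with
$$4\mathcal P_a^2=4\mathcal L_a^3-g_2\mathcal L_a-g_3 .$$
These relations give $p_{xx}=6p^2-g_2/2$ and $p_x^2=4p^3-g_2p-g_3$. The cubic has simple roots, so $p_x\ne0$ and $p=\wp(x+c_a)$. The KP Lax operator is $\mathcal L_a^{1/2}$, which gives (\ref{lame}). Its even flows leave $\mathcal L_a$ fixed. \hfill$\square$

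\section{Linearization of the constrained hierarchies}

\subsection{The two simplest cases}

Two direct calculations show what to expect. They are not used in the proofs. For the AKNS system
$$q_t=-q_{xx}+2q^2r,\qquad r_t=r_{xx}-2qr^2,$$
the substitution $q=-1/u$, $r=u(\ln u)_{xx}$ leads to $u_t=u_{xx}$.

A stereographic form of the Landau--Lifshitz equation is
$$a_t=a_{xx}-\frac{2(a_x^2-P(a))}{a-b}-\frac{P'(a)}2,\qquad
-b_t=b_{xx}-\frac{2(b_x^2-P(b))}{b-a}-\frac{P'(b)}2,$$
with $P(a)=\prod_j(a-e_j)$. The second equation holds for $b=\wp(x/2)$ and any $a$. Put $\kappa=b_{xx}/b_x$ and $y=2b_x/(b-a)$. The first equation becomes $y_t=(y_x+y^2-2\kappa y+b)_x$. Now $\kappa_x=3b-\kappa^2$ and $\wp(x)=\kappa^2-2b$. So $y=\kappa+u_x/u$ is a solution whenever $u_t=u_{xx}-2\wp(x)u$.

\subsection{The main theorem}

Put $\sigma=0$ for the AKNS type and $\sigma=1$ for the LL type. For a complement $U$ of $\Gp$ define a matrix series $w_U=1+O(z)$, with values in ${\rm End}\,\g$, as follows: for $X\in\g$, the component of $z^{-\sigma}X$ in $U$ is $z^{-\sigma}w_UX$. The same definition applies over $\OO$. Put $w=w_W$. Let $\Sigma$ be the algebraic group of those $s\in G$ for which $wsw^{-1}$ preserves the Lie bracket.

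\medskip
{\bf Theorem 4.1} Every background of rank $n$ determines a differential polynomial $\Delta[u]$, a matrix series $v[u]=1+O(z)$ and $\g$-valued expressions $P_m[u]$. Here $\Delta[0]=1$, and the coefficients of $v[u]$ and $P_m[u]$ are differential polynomials over $F$ divided by $\Delta[u]$. They have the following properties.

(i) Let $u$ be a regular solution of the linear system (\ref{lin}) with $\Delta[u]\ne0$ at $t=0$. Then
\begin{equation}
R=w\,g_0\,v[u]^{-1}E \label{subst}
\end{equation}
solves the hierarchy (\ref{hier}). It satisfies the constraint (\ref{cons}) both at $t=0$ and over $F$.

(ii) For the AKNS type $w=g_0=1$, so (\ref{subst}) is a rational differential substitution. For the LL type, $g_0\in G(\OO)$ is any solution of the linear equations
\begin{equation}
(g_0)_{t_m}=-g_0\ad P_m[u] \label{frame}
\end{equation}
such that $wg_0v[u]^{-1}$ preserves the bracket at $t=0$. It exists, and it is unique up to a constant left factor from $\Sigma$. If $\Sigma$ is finite, no integration is needed: these $g_0$ are exactly the solutions of the algebraic equations saying that $wg_0v[u]^{-1}$ preserves the bracket.

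(iii) Every solution $R$ with $\rk H(R(0))=n$ has the form (\ref{subst}). One may use any background with $\n(R_*(0))=\n(R(0))$, and then $u$ is given by (\ref{uxi}) with
$$\xi=\gamma_*^{-1}\big(R(0)-R_*(0)\big).$$
In particular the constraint is preserved by all flows.

\medskip
By Theorem 2.1 a background as in (iii) exists. It can be chosen to depend only on $d$ elements of $W$ with pole order at most $n+1$. So, for each $n$, the linear systems and substitutions that are needed depend on finitely many constants.

We prove three lemmas first. The first produces the rational formulas, the second shows that they give solutions of the same hierarchy, and the third describes the time evolution.

\medskip
{\bf Lemma 4.2} Fix $k\ge0$ and let $\xi\in z^{-k}\n[[z]]$. There is a polynomial $\Delta(\xi)$ in finitely many coefficients of $\xi$, with $\Delta(0)=1$, such that $U=e^{\ad\xi}V$ is a complement of $\Gp$ exactly when $\Delta(\xi)\ne0$. For fixed $X$, each coefficient of the component of $X$ in $\Gp$ along $U$ is then a polynomial in the coefficients of $\xi$ divided by $\Delta(\xi)$.

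The same holds over $\OO$, with $V$ replaced by any $\OO$-submodule complementary to $\Gp[[t]]$ in $\g_\OO$, and with ``nonzero'' replaced by ``invertible''.

{\bf Proof:} Let $\pi$ be the projection onto $\Gp$ along $V$, and let $T$ be the restriction of $\pi e^{-\ad\xi}$ to $\Gp$. The space $U$ is a complement of $\Gp$ exactly when $V$ is a complement of $e^{-\ad\xi}\Gp$, that is, when $T$ is bijective. The required component is then $T^{-1}\pi e^{-\ad\xi}X$.

The subspace
$$N=z^{2k+1}\n_-[[z]]\oplus z^{k+1}\mathfrak l[[z]]\oplus z\n[[z]]$$
has finite codimension in $\Gp$ and is preserved by $\ad\xi$. On $N$ the operator $T$ equals $e^{-\ad\xi}$, whose inverse is polynomial in $\xi$. Let $\Delta(\xi)$ be the determinant of $T$ on $\Gp/N$. Both statements now follow from Cramer's rule. The argument over $\OO$ is identical. \hfill$\square$

\medskip
{\bf Lemma 4.3} If $\Delta(\xi)\ne0$, then $e^{\ad\xi}V=\gamma^{-1}W$ for some $\gamma\in G_+$.

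{\bf Proof:} The polynomial $s\mapsto\Delta(s\xi)$ is nonzero at $0$ and at $1$. Choose a simply connected domain $\Omega\subset\C$ that contains $0$ and $1$ and none of its zeros. For $s\in\Omega$ write
$$\xi=a(s)+b(s),\qquad a(s)\in e^{s\ad\xi}V,\quad b(s)\in\Gp .$$
By Lemma 4.2 the coefficients of $a$ and $b$ are holomorphic. Solve $\gamma'=-\gamma\ad b$ with $\gamma(0)=\gamma_*$. Modulo each power of $z$ this is a linear ODE, so $\gamma(s)\in G_+$ exists on $\Omega$.

Put $Y(s)=\gamma(s)e^{s\ad\xi}$. Then $Y'=Y\ad c$, where $c(s)=e^{-s\ad\xi}a(s)$ lies in $V$. The pole order of $c(s)$ is bounded, so it stays in a finite-dimensional subspace of $V$.

For $X\in V$ the $j$-th derivative of $Y(s)X$ is $Y(s)X_j(s)$, where $X_0=X$ and $X_{j+1}=X_j'+[c,X_j]\in V$. At $s=0$ all these derivatives lie in $\gamma_*V=W$. Hence $(Y(s)X)_+$ vanishes on $\Omega$, and $\gamma(1)e^{\ad\xi}V\subset W$. Both spaces are complements of $\Gp$, so they are equal. \hfill$\square$

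\medskip
{\bf Lemma 4.4} For $\xi\in\Lambda$ we have $(e^{\ad\xi}V)_t=e^{\ad\xi_t}V_t$. This remains true if $V$ is replaced by any lattice that is a subalgebra containing $\m$.

{\bf Proof:} Write $e^\theta\xi=\xi_t+e^\theta\eta$ with $\eta\in\m[[t]]$. Since $\n$ is abelian,
$$e^{\theta\ad E}e^{\ad\xi}=e^{\ad(e^\theta\xi)}e^{\theta\ad E}=e^{\ad\xi_t}\,e^{\theta\ad E}\,e^{\ad\eta}.$$
The last factor preserves $V[[t]]$, and $e^{\ad\xi_t}$ preserves $\g_\OO$. \hfill$\square$

\medskip
{\bf Proof of Theorem 4.1:} Choose $k\geq0$ with $\Lambda\subset z^{-k}\n[[z]]$. Let $u$ be regular, let $\xi\in\Lambda$ correspond to it by Lemma 3.3, and put $U=e^{\ad\xi}V$. By Lemma 4.4, $U_t=e^{\ad\xi_t}V_t$.

Apply Lemma 4.2 over $\OO$ to $V_t$ and $\xi_t$, and call the determinant $\Delta[u]$. Its value at $t=0$ is $\Delta(\xi)$. When this value is nonzero, put $v[u]=w_{U_t}$. Let $P_m[u]$ be the coefficient of $z^0$ in the component of $z^{-m}E$ in $\Gp[[t]]$ along $U_t$. By Lemmas 3.3 and 4.2 these expressions have the stated form.

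By Lemma 4.3, $U=\gamma^{-1}W$ with $\gamma\in G_+$. Let $g=g_0+O(z)$ solve (\ref{dress}) with this $\gamma$. Then $R=gE$ solves the hierarchy, and Lemma 3.1 gives $gU_t=W\otimes\OO$. For $X\in\g$, the element $g(z^{-\sigma}v[u]X)$ lies in $W\otimes\OO$ and is congruent to $z^{-\sigma}g_0X$ modulo $\Gp[[t]]$. So it equals $z^{-\sigma}wg_0X$. Thus
\begin{equation}
g=w\,g_0\,v[u]^{-1}, \label{g}
\end{equation}
which proves (\ref{subst}).

Next we compute the rank. The operator $e^{\ad\xi}$ is the identity on $\n((z))$, so $U\cap\n((z))=\m$. By (\ref{rank}) the rank at $t=0$ is $n$. Moreover $\m_t\subset U_t$ and $\n_\OO=\m_t\oplus\Lambda[[t]]$. The operator $H(R)$ kills $g\m_t$ and $g(\n((z))\cap\Gp)[[t]]$, so its image is generated over $\OO$ by $n$ elements. Hence the rank over $F$ is at most $n$. It cannot be smaller than the rank at $t=0$. This proves (i) for the $g_0$ just constructed.

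We turn to (ii). For the AKNS type $w=g_0=1$ by definition, so consider the LL type. The element $g^{-1}(z^{-m}R)_+$ is the component of $z^{-m}E$ in $\Gp[[t]]$ along $U_t$. Hence (\ref{frame}) is (\ref{dress}) at $z=0$. By (\ref{g}), $wg_0v[u]^{-1}$ preserves the bracket. This proves existence.

Let $\tilde g_0$ be another choice. Taking the quotient of the two automorphisms at $t=0$ shows that $s=\tilde g_0(0)g_0(0)^{-1}$ lies in $\Sigma$. Then $\tilde g_0=sg_0$ by (\ref{frame}).

Conversely, let $s\in\Sigma$. The automorphism $\hat s=wsw^{-1}\in G_+$ preserves $z^{-1}w\g$. This space generates $W$, because $[\g,\g]=\g$. So $\hat s\gamma$ is also an admissible choice of $\gamma$, and it leads to $sg_0$. Thus (i) holds for every choice.

If $\Sigma$ is finite and $\tilde g_0$ solves the algebraic equations, then $\tilde g_0g_0^{-1}$ is an $\OO$-point of $\Sigma$, hence constant. This completes (ii).

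Finally we prove (iii). The element $R(0)-R_*(0)$ lies in $\Gp$ and centralizes $\n(R_*(0))$. So $\xi\in\n((z))\cap\Gp\subset\Lambda$. Put $\gamma=\gamma_*e^{-\ad\xi}\in G_+$. Then
$$\gamma E=\gamma_*(E+\xi)=R(0),\qquad \gamma^{-1}W=e^{\ad\xi}V.$$
In particular $\Delta(\xi)\ne0$. The construction above, with this $\gamma$, gives the solution with initial value $R(0)$, which is $R$. \hfill$\square$

\subsection{The Fordy--Kulish and elliptic hierarchies}

For the AKNS type the background can be removed from the formulas. Put $\lambda=z^{-1}$, and let $Z$ be the centralizer of $E$ in $G$. The group $Z$ acts on solutions by constant rotations.

\medskip
{\bf Corollary 4.5} For each Fordy--Kulish hierarchy and each $n$ there are, up to the action of $Z$, finitely many rational differential substitutions with constant coefficients that have the following property. They map the solutions of
$$(u_a)_{t_m}=\partial_x^mu_a,\qquad a=1,\dots,d,$$
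whose denominator does not vanish at $t=0$ onto the solutions of rank $n$.

{\bf Proof:} Let $R(0)=\gamma E$ have rank $n$, so that $\n(R(0))$ is defined over $\C(\lambda)$. We use two standard decompositions. First, $G(\C[\lambda])$ acts transitively on the $\C(\lambda)$-points of a flag variety \cite{St2}. Hence $\n(R(0))=M\n((z))$ with $M\in G(\C[\lambda])$. Then $\gamma^{-1}M$ normalizes $\n((z))$, so it equals $e^{\ad\xi}l$ with $\xi\in\n((z))$ and $l\in Z(\C((z)))$.

Second, the Birkhoff--Grothendieck decomposition \cite{Gr} gives $l=l_1\mu(\lambda)l_2$. Here $l_1\in Z(\C[[z]])$ equals $1$ at $z=0$, $\mu$ is a cocharacter of $Z$, and $l_2\in Z(\C[\lambda])$. Replacing $\gamma$ by $\gamma l_1$ and changing $\xi$ accordingly, we get
$$\gamma^{-1}W=e^{\ad\xi}V^\mu,\qquad V^\mu=\mu(\lambda)W.$$

Choose a basis $X_a$ of $\n$ with $\mu(\lambda)X_a=\lambda^{k_a}X_a$. Then $\m=\bigoplus\lambda^{k_a}\C[\lambda]X_a$. Since $\m\cap\Gp=0$, we have $k_a\ge0$, and (\ref{rank}) gives $\sum k_a=n$. The group $Z$ acts faithfully on $\n$, so only finitely many conjugacy classes of $\mu$ occur.

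Take $\Lambda=\bigoplus\lambda^{k_a-1}\C[[z]]X_a$, and reduce $\xi$ modulo $\m$ so that $\xi\in\Lambda$. Let $u_a$ be the coefficient of $\lambda^{k_a-1}X_a$ in $e^\theta\xi$. As $\xi$ runs over $\Lambda$, $u$ runs over all power series solutions of the linear system, and
\begin{equation}
\xi_t=\sum_a\sum_{j\ge0}(\partial_x^ju_a)\,\lambda^{k_a-1-j}X_a. \label{xit}
\end{equation}
Since $\theta E\in V^\mu[[t]]$, we have $V^\mu_t=V^\mu\otimes\OO$. Lemma 4.4 gives $U_t=e^{\ad\xi_t}(V^\mu\otimes\OO)$ for $U=e^{\ad\xi}V^\mu$.

For each $\mu$ that occurs, fix one $\xi^0\in\Lambda$ for which $V=e^{\ad\xi^0}V^\mu$ belongs to $G_+W$. The proofs of Lemmas 4.2 and 4.3 use only this property of $V$. Apply Lemma 4.2 to the constant module $V\otimes\OO$ and to $\xi_t-\xi^0$. It shows that $w_{U_t}$ is rational in the derivatives of $u$, with constant coefficients. As in the proof of Theorem 4.1, $R=w_{U_t}^{-1}E$, and this formula gives a solution of rank $n$ whenever the denominator is nonzero at $t=0$. \hfill$\square$

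\medskip
{\bf Corollary 4.6} The Landau--Lifshitz hierarchy (b) and the elliptic hierarchies (c), for all $N$ and all Grassmannians, have solutions of the constraint (\ref{cons}) for infinitely many $n$. All of these solutions are obtained from the scalar equations (\ref{lame}) by algebraic differential substitutions.

{\bf Proof:} By Theorems 2.2, 3.4 and 4.1 it remains to show that $\Sigma$ is finite. An element of its Lie algebra gives $X\in\g[[z]]$ with $[X,W]\subset W$. So $\ad X$ is a $\C[\wp,\wp']$-linear derivation of $W$. In both examples $W$ is the algebra of sections of a bundle of simple Lie algebras on the affine elliptic curve, so such a derivation is inner. Hence $X\in W\cap\g[[z]]=0$. \hfill$\square$

\medskip
In Example (b) the algebraic step is a diagonalization. There $w^2=1-z^2J$, and the condition on $g_0$ reads $v[u]^Tv[u]=1-z^2g_0^TJg_0$. So the rows of $g_0\in SO_3$ are unit eigenvectors of the symmetric matrix $z^{-2}(1-v[u]^Tv[u])$, with eigenvalues $e_1,e_2,e_3$. The solution is $S=g_0E$.

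As a last example we recover the substitution of \cite{LL}. Let $\g=\mathfrak{sl}_2$, $E=\frac12\diag(1,-1)$ and $R_1=\left(\begin{smallmatrix}0&r\\ q&0\end{smallmatrix}\right)$, and regard $g$ as a $2\times2$ matrix. By (\ref{dress}) its first column satisfies
$$\phi_{1,x}=r\phi_2,\qquad \phi_{2,x}=q\phi_1-\lambda\phi_2 .$$
So the coefficient of $z^{j+1}$ in $\phi_2$ is $(i\hat L)^jq$. If $\hat L^kq=0$, the column can be chosen polynomial in $z$ of degree at most $k$. Then $\n(R)\cap W$ contains $\lambda^{2k}\phi\,(-\phi_2,\phi_1)$, and the rank is at most $2k$.

For rank $2k$ we have $\mu(\lambda)=\diag(\lambda^k,\lambda^{-k})$. By (\ref{xit}),
$$g^{-1}=\begin{pmatrix}\lambda^k&0\\0&\lambda^{-k}\end{pmatrix}
\begin{pmatrix}1&\sum_j(\partial_x^ju)\lambda^{-j-1}\\0&1\end{pmatrix}M(\lambda)=1+O(z),$$
with $M$ polynomial. This is the factorization problem of \cite{FIK} for the orthogonal polynomials with moments $\partial_x^ju$. Put $\tau_k=\det(\partial_x^{i+j}u)_{0\le i,j<k}$. The off-diagonal entries of the coefficient of $z$ in $g^{-1}$ are $\tau_{k+1}/\tau_k$ and $\tau_{k-1}/\tau_k$. Hence
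$$q=-\frac{\tau_{k-1}}{\tau_k},\qquad r=\frac{\tau_{k+1}}{\tau_k}.$$
After the changes $u\to(-1)^ku$ and $t_m=(-i)^{m-1}t$, this is the substitution of \cite[Theorem 4.5]{LL}.

\section{Conclusions}

The linearizable constraints of the AKNS hierarchy are one case of a general rank condition. For every hierarchy of AKNS or Landau--Lifshitz type with a Hermitian grading, this condition is invariant and reduces all flows to linear systems in $d$ unknown functions. The substitution is rational for the AKNS type and algebraic for the elliptic hierarchies. If $\Sigma$ is infinite, the linear ODEs (\ref{frame}) must also be integrated. Constrained solutions exist exactly when the node of $E$ is fixed by the Galois action, and they are then dense.

The results concern complex fields and formal power series. We have not treated reality conditions or global regularity, and we do not claim that these are the only linearizable constraints.

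\end{document}
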